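\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Pol}{\mathrm{Pol}}

\title{Conformally Equivariant Quantization --\\ an Elementary Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformally equivariant quantization sends symbols of weight $\delta$ to differential operators from $\lambda$- to $(\lambda+\delta)$-densities. Michel has determined all the weights for which it exists and all those for which it is unique. We give a short proof of this classification, with no Casimir operator, no Lie algebra cohomology and no prior classification of invariant operators. It rests on two facts. (i)~For every IFFT-algebra, a dimension count shows that uniqueness implies existence. (ii)~Conformal equivariance amounts to three differential equations for one polynomial in five variables. The critical values of $\delta$ come from their indicial equations, and the resonant values of $\lambda$ from two subsystems.
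\end{abstract}

\section{Introduction}

A quantization assigns to each symbol on $\R^n$ a differential operator having that principal symbol. No such assignment commutes with all vector fields, but one may ask for equivariance under a smaller Lie algebra. For operators from $\lambda$- to $\mu$-densities, this was done by Lecomte and Ovsienko with the projective algebra~\cite{LOv99}, and by Duval, Lecomte and Ovsienko with the conformal one~\cite{DLO99}. Equivariance singles out a unique quantization when the shift $\delta=\mu-\lambda$ is generic. This was extended to all IFFT-algebras by Boniver and Mathonet~\cite{BMa06}, and to irreducible bundles by \v{C}ap and \v{S}ilhan~\cite{CSi10}.

In the conformal case, \v{S}ilhan constructed the quantization outside an explicit set of \emph{critical} shifts and conjectured that this set is minimal~\cite{Sil14}. Michel then obtained the complete classification \cite[Theorems 4.6 and 4.9]{Mic12}. Unique existence fails exactly when a conformally invariant operator lowers the degree of symbols, and in that case a quantization exists only for an explicit finite list of \emph{resonant} weights $\lambda$. His proof starts from the generic theorem, which relies on Casimir operators, and passes to the limit in a chain of cocycles. It then classifies the invariant operators between all summands of the space of symbols, and follows the resulting obstruction classes through the lattice of these summands.

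We prove the same classification without these steps. First, we write down enough equivariant maps to see that taking the principal symbol is surjective as soon as it is injective. This holds for every IFFT-algebra. Second, we encode a conformally equivariant map by a single polynomial, so that the lower order terms never have to be decomposed. The only outside result we need, beyond basic Lie theory, is Weyl's description of the orthogonal invariants of vectors~\cite{Wey97}.

Several tools are borrowed. The dimension count is a form of Frobenius reciprocity for generically irreducible generalized Verma modules; compare the count of double-trace operators in \cite[Appendix F]{Pen11}. Invariant bidifferential operators defined for all weights, with possibly vanishing symbol, were built by tractor methods in \cite{CSi10,Sil14}. Deforming a weight is already the key idea of~\cite{Mic12}. Turning equivariance into differential equations for a polynomial is the F-method~\cite{KPe16}. Our variables, and the closed system satisfied by the transverse part, come from the conformal Ward identities in momentum space, as in Bzowski, McFadden and Skenderis~\cite{BMS14}. For pure trace symbols the solutions are the operators of Ovsienko and Redou~\cite{ORe03}, whose exceptional weights are studied in \cite{CLY22,Cle17}.

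One point of \cite{Mic12}, outside the conformal classification, is not recovered. For a general IFFT-algebra, the equivalence between unique existence and absence of invariant operators is stated there for each submodule of symbols, one implication being regarded as evident. We prove the other implication for every submodule, and the equivalence for the whole space of symbols. For a single submodule we prove the equivalence only in the conformal case; see Remark~\ref{RemScope}.

The paper is organized as follows. Section~\ref{Sec2} contains the dimension count. Section~\ref{Sec3} recalls the recursion governing the one-dimensional case. Section~\ref{Sec4} proves the conformal classification, Theorem~\ref{ThmMain}, and Section~\ref{Sec5} mentions what remains open. Throughout, $\Pol_j$ is the space of homogeneous polynomials of degree $j$ on $\R^n$, and repeated indices are summed.

\section{From uniqueness to existence of equivariant quantization}\label{Sec2}

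\subsection{IFFT-algebras and their modules}

An IFFT-algebra is a simple Lie algebra $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ of vector fields on $\R^n$, where the fields in $\fg_j$ have coefficients in $\Pol_{j+1}$, $\fg_{-1}$ consists of all translations, and $\fg_0$ contains the Euler field $E=x^i\partial_i$. The subalgebra $\fg_1$ is abelian, and the Killing form $\kappa$ puts it in duality with $\fg_{-1}$. For $Z\in\fg_0$ we have $\kappa(E,Z)=-2\operatorname{tr}(\operatorname{ad}Z|_{\fg_{-1}})=2\Div Z$. Hence $\kappa(\partial_i,X)=-\kappa(E,[\partial_i,X])=-2\partial_i\Div X$ for $X\in\fg_1$, and
\begin{equation}\label{DivIso}
\Div\colon\ \fg_1\to\Pol_1\quad\text{is bijective.}
\end{equation}

A finite-dimensional $\fg_0$-module $(V,\rho)$ gives the $\fg$-module $\Gamma(V)=C^\infty(\R^n,V)$, with action $L_Xf=X(f)+\rho(X')f$, where $X'(x)\in\fg_0$ is the linear part of $X$ at $x$. We write $V_\lambda$ for $(V,\rho+\lambda\Div)$. Thus $\cF^\lambda=\Gamma(\R_\lambda)$ is the module of $\lambda$-densities.

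Fix two such modules $V$, $W$ on which $E$ acts by scalars; densities correspond to $V=W=\R$. Let $\cD^{\lambda,\mu}_k$ be the $\fg$-module of differential operators $\Gamma(V_\lambda)\to\Gamma(W_\mu)$ of order at most $k$. The module of symbols of degree $k$ is
\[
\cS^\delta_k=\cD^{\lambda,\mu}_k/\cD^{\lambda,\mu}_{k-1}=\Gamma(S_k),\qquad S_k=\Hom(\Pol_k\otimes V_\lambda,W_\mu),
\]
and depends only on $\delta=\mu-\lambda$. In this section $F=\Gamma(F_0)$, where $F_0$ is any $\fg_0$-submodule of $S_k$.

\begin{Definition}
A $\fg$-equivariant quantization on $F$ is a morphism of $\fg$-modules $Q\colon F\to\cD^{\lambda,\mu}_k$ such that $Q(P)$ has principal symbol $P$ for all $P\in F$. A quantization on a direct sum of such modules is a quantization on each summand.
\end{Definition}

\subsection{Reduction to the origin}

No continuity is required of $Q$. That it is automatically differential was observed in~\cite{LOv99}; we include a proof.

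\begin{Lemma}\label{LemOrigin}
\textup{(a)} If a linear map $Q\colon F\to\cD^{\lambda,\mu}_k$ commutes with $\fg_{-1}$ and $E$, then $(P,f)\mapsto Q(P)f$ is a bidifferential operator with constant coefficients, homogeneous of total order $k$.

\textup{(b)} Let $T\colon\Gamma(V_1)\times\Gamma(V_2)\to\Gamma(V_3)$ be a $\fg_0$-invariant bidifferential operator with constant coefficients, and let $X\in\fg_1$. The \emph{defect}
\[
T_X(f_1,f_2)=T(L_Xf_1,f_2)+T(f_1,L_Xf_2)-L_XT(f_1,f_2)
\]
has constant coefficients, and its last term vanishes at the origin.
\end{Lemma}

\begin{proof}
(a) Let $f\in\Pol_{k-j}\otimes V$, with $0\leq j\leq k$. Equivariance under $E$ says that $P\mapsto(Q(P)f)(0)$ vanishes on the image of $P\mapsto E(P)-jP$. This image contains the homogeneous polynomials of degree different from $j$. It also contains every $P=O(|x|^{j+1})$, a preimage being $\int_0^1t^{-j-1}P(tx)\,dt$. So $(Q(P)f)(0)$ depends only on the derivatives of order $j$ of $P$ at $0$. The same holds at any point, using the Euler field centered there. Thus $Q$ is bidifferential and homogeneous of order $k$. Its coefficients are smooth, as one sees on polynomials, and constant by translation invariance.

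(b) The operator $T$ is invariant under $\partial_i$ and under $[\partial_i,X]\in\fg_0$, so $T_X$ is invariant under $\partial_i$. Finally, $X$ and $X'$ vanish at the origin.
\end{proof}

Consequently, $\theta(P,f)=(Q(P)f)(0)$ identifies $\Hom_\fg(F,\cD^{\lambda,\mu}_k)$ with the space of $\fg_0$-morphisms
\[
\theta\colon\ \bigoplus_{j=0}^k(\Pol_{k-j}\otimes F_0)\otimes(\Pol_j\otimes V_\lambda)\to W_\mu
\]
such that
\begin{equation}\label{EqTheta}
\theta(L_XP,f)+\theta(P,L_Xf)=0\qquad\text{for }X\in\fg_1,\quad\deg P+\deg f=k-1.
\end{equation}
The component $j=k$ of $\theta$ is an element $\sigma(Q)$ of $\Hom_{\fg_0}(F_0,S_k)$, and $Q(P)$ has principal symbol $\sigma(Q)\circ P$. We get an exact sequence
\begin{equation}\label{Exact}
0\to\Hom_\fg\big(F,\cD^{\lambda,\mu}_{k-1}\big)\to\Hom_\fg\big(F,\cD^{\lambda,\mu}_k\big)\xrightarrow{\ \sigma\ }\Hom_{\fg_0}(F_0,S_k),
\end{equation}
in which the quantizations are the preimages of the inclusion $F_0\subset S_k$.

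\begin{Remark}\label{RemMinors}
For fixed $\delta$, the space of $\fg_0$-morphisms $\theta$ does not depend on $\lambda$. So each of the first two spaces in \eqref{Exact} is the kernel of a matrix whose entries are affine in $\lambda$. Its minors being polynomials, a lower bound on the dimension that holds for infinitely many $\lambda$ holds for all $\lambda$.
\end{Remark}

\subsection{The dimension count}

\begin{Proposition}\label{PropCount}
For all $\lambda$, $\mu$, we have $\dim\Hom_\fg(F,\cD^{\lambda,\mu}_k)\geq\dim\Hom_{\fg_0}(F_0,S_k)$.
\end{Proposition}

\begin{proof}
By Remark~\ref{RemMinors} we may fix $\delta$ and take $\lambda$ large. As $\fg_1$ is abelian, we have $\fg_0$-morphisms
\[
\mathrm{Sym}^j\fg_1\otimes V_\lambda\to\Pol_j\otimes V_\lambda,\qquad X_1\cdots X_j\otimes v\mapsto L_{X_1}\cdots L_{X_j}v.
\]
The right-hand side equals $\lambda^j(\Div X_1)\cdots(\Div X_j)\,v+O(\lambda^{j-1})$. By \eqref{DivIso}, these maps are bijective for $j\leq k$ and $\lambda$ large. So any $\fg_0$-morphism $\theta_0\colon(\Pol_k\otimes F_0)\otimes V_\lambda\to W_\mu$ extends to a $\fg_0$-morphism $\theta$ by
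\[
\theta(P,L_{X_1}\cdots L_{X_j}v)=(-1)^j\,\theta_0(L_{X_1}\cdots L_{X_j}P,v).
\]
This extension satisfies \eqref{EqTheta}, again because $\fg_1$ is abelian. By the definition of $S_k$, the space of all $\theta_0$ is isomorphic to $\Hom_{\fg_0}(F_0,S_k)$.
\end{proof}

\begin{Theorem}\label{ThmIFFT}
Let $\fg$ be an IFFT-algebra.
\begin{enumerate}\itemsep=0pt
\item[\textup{(a)}] The $\fg$-equivariant quantization exists and is unique on $F$ if and only if $\Hom_\fg(F,\cD^{\lambda,\mu}_{k-1})=0$.
\item[\textup{(b)}] This holds if there is no nonzero $\fg$-invariant differential operator $F\to\cS^\delta_j$ with $j<k$.
\item[\textup{(c)}] It fails if there is such an operator and $\cS^\delta_j$ admits a quantization.
\end{enumerate}
In particular, on $\bigoplus_j\cS^\delta_j$ or on $\bigoplus_{j\leq k}\cS^\delta_j$, unique existence is equivalent to the absence of nonzero invariant differential operators lowering the degree.
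\end{Theorem}

\begin{proof}
If $\sigma$ is injective, it is bijective by Proposition~\ref{PropCount}. If not, no element has exactly one preimage. This proves (a). Given a nonzero morphism $F\to\cD^{\lambda,\mu}_j$ with $j<k$ minimal, its projection to $\cS^\delta_j$ is a nonzero invariant differential operator. This proves (b). Conversely, composing such an operator with a quantization of $\cS^\delta_j$ gives a nonzero morphism $F\to\cD^{\lambda,\mu}_{k-1}$, whence (c).
\end{proof}

\begin{Remark}\label{RemScope}
In \cite[Theorems 2.5 and 2.6]{Mic12}, the implication that is proved is (b). The implication (c) is stated as evident, without the assumption on $\cS^\delta_j$. That assumption can fail: for the conformal algebra with $n=4$ and $\delta=1$, the Maxwell operator maps a summand of $\cS^1_3$ to $\cS^1_1$, which has no quantization unless $\lambda=0$. We remove the assumption for the conformal algebra and densities in Section~\ref{SecCrit}. We do not know how to remove it in general.
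\end{Remark}

\section{The case of the line}\label{Sec3}

Put $K^A_x=x\partial_x^2+A\partial_x$, so that $K^A_xx^i=i(i-1+A)x^{i-1}$. The Rankin--Cohen brackets, and with them the equivariant quantization on the line~\cite{CMZ97}, are governed by the problem
\begin{equation}\label{EqLine}
K^A_x\phi=K^B_y\phi,\qquad\phi(1,1)=1,
\end{equation}
where $\phi(x,y)$ is a homogeneous polynomial of degree $N$. We shall use the following classical computation twice.

\begin{Lemma}\label{LemLine}
Suppose that $e=A+B+2N-1$ lies in $\{1,\dots,N\}$.
\begin{enumerate}\itemsep=0pt
\item[\textup{(a)}] If \eqref{EqLine} has a solution, then $A=1-t$ for an integer $t$ with $N-e<t\leq N$.
\item[\textup{(b)}] If $A$ has this form, then for $B'\neq B$ close to $B$ the problem with parameters $(A,B')$ has a unique solution, which stays bounded as $B'\to B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the variables $x$ and $\omega=y-x$, the operator $K^B_y-K^A_x$ becomes
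\begin{equation}\label{EqDiff}
(\omega\partial_\omega+2x\partial_x+A+B)\partial_\omega-(x\partial_x+A)\partial_x.
\end{equation}
So $\phi=\sum_jc_jx^{N-j}\omega^j$ is a solution if and only if $c_0=1$ and
\[
j(e-j)\,c_j=(N-j+1)(A+N-j)\,c_{j-1},\qquad 1\leq j\leq N.
\]
The left-hand side vanishes for $j=e$. This forces $A+N-j_0=0$ for some $1\leq j_0\leq e$, which is (a). In (b), $e$ is replaced by a nearby non-integer. Then $c_j=0$ for $j\geq j_0$, and the $c_j$ with $j<j_0\leq e$ have finite limits.
\end{proof}

\section{Conformally equivariant quantization}\label{Sec4}

\subsection{The conformal Lie algebra and the classification}

Let $n\geq3$, and endow $\R^n$ with a flat metric of any signature, denoted by a dot. The conformal Lie algebra is the IFFT-algebra spanned by the similarities $\fg_{-1}\oplus\fg_0$ and the fields $X_i=2x_ix^j\partial_j-(x\cdot x)\partial_i$. We take $V=W=\R$. Symbols are then polynomials in a momentum $p$, and $\cS^\delta_k=\bigoplus_{2s\leq k}\cS^\delta_{k,s}$, where the fiber of $\cS^\delta_{k,s}$ consists of the products of $(p\cdot p)^s$ with harmonic polynomials of degree $m=k-2s$.

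Fix $k$ and $s$, let $F=\cS^\delta_{k,s}$, and attach to $\delta$ the three real numbers
\begin{equation}\label{dgl}
d=n+k+m-1-n\delta,\qquad g=2s+1-n\delta,\qquad\ell=\tfrac n2+k-n\delta.
\end{equation}
The set of critical values is $I_{k,s}=I^D\cup I^G\cup I^L$, where
\[
I^D=\{\delta\mid d\in\{1,\dots,m\}\},\quad I^G=\{\delta\mid g\in\{1,\dots,s\}\},\quad I^L=\{\delta\mid\ell\in\{1,\dots,s\}\}.
\]
We always have $g<\ell$, and $\ell<0$ on $I^D$. In particular $I^D$ is disjoint from $I^G\cup I^L$.

\begin{Theorem}[{\cite[Theorems 4.6 and 4.9]{Mic12}}]\label{ThmMain}
\textup{(1)} For every $\lambda$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item the conformally equivariant quantization exists and is unique on $\cS^\delta_{k,s}$;
\item there is no nonzero conformally invariant differential operator $\cS^\delta_{k,s}\to\cS^\delta_j$ with $j<k$;
\item $\delta\notin I_{k,s}$.
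\end{itemize}
\textup{(2)} For $\delta\in I_{k,s}$, a conformally equivariant quantization exists on $\cS^\delta_{k,s}$ exactly for the following $\lambda$, where $h$ and $t$ are integers:
\[
\begin{array}{llll}
\textup{(i)}&\text{if }\delta\in I^D,&\lambda=\frac{1-h}n,&k-s-d<h\leq k-s;\\[4pt]
\textup{(ii)}&\text{if }\delta\in I^G,&\lambda=\frac{n-2t}{2n},&s-g<t\leq s;\\[4pt]
\textup{(iii)}&\text{if }\delta\in I^L\setminus I^G,\quad&\lambda=\frac{n-2t}{2n},&s-\ell<t\leq s,\quad\text{or}\\[4pt]
&&\lambda=\frac{1-h}n,&k-s-\ell<h\leq k-s.
\end{array}
\]
\end{Theorem}

The case $\delta\in I^G\cap I^L$ is listed separately in~\cite{Mic12}, with $\min(g,\ell)$ in place of $g$. Since $g<\ell$, it is contained in (ii).

\subsection{The equivariance equations}\label{SecEq}

All our conditions are linear with real coefficients, so we may complexify. Let $Q\colon F\to\cD^{\lambda,\mu}_k$ commute with similarities. The fiber $F_0$ is spanned by the symbols $P_z\colon p\mapsto(p\cdot p)^s(z\cdot p)^m$ with $z\cdot z=0$, and its dual is thereby the space of homogeneous polynomials of degree $m$ on the null cone. By Lemma~\ref{LemOrigin}(a), giving $Q$ amounts to giving the polynomial $C$ defined by
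\[
Q\big(e^{-r\cdot x}P_z\big)\,e^{p\cdot x}=C(z,p,q)\,e^{-q\cdot x},\qquad r=p+q.
\]
It can be any rotation invariant polynomial, homogeneous of degree $m$ in $z$ and $k$ in $(p,q)$.

By Weyl's theorem~\cite{Wey97}, the $\mathrm{SO}(n)$-invariants of vectors are generated by scalar products and $n\times n$ determinants. We apply this to the harmonic extension of $C$ in $z$. A determinant can occur only for $n=3$, and then only through its square, a Gram determinant, because $k+m$ is even. So $C$ is a polynomial in the independent variables
\[
u=z\cdot p,\qquad v=z\cdot q,\qquad\alpha=p\cdot p,\qquad\beta=q\cdot q,\qquad\gamma=r\cdot r,
\]
homogeneous of degree $m$ in $(u,v)$ and of degree $s$ in $(\alpha,\beta,\gamma)$. Principal symbols are preserved if and only if $C=u^m\alpha^s$ at $r=0$. We then call $C$ \emph{normalized}. Set
\[
w=u+v,\qquad a=n\lambda,\qquad b=n(1-\mu),\qquad A=a+1-\tfrac n2,\qquad B=b+1-\tfrac n2,
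\]
so that $a+b=n-n\delta$ and $A+B=2-n\delta$. Let $\cE_p=p\cdot\nabla_p$, and introduce the vector-valued operators
\[
\cB^a_p=2(\cE_p+a)\nabla_p-p\,\Delta_p,\qquad\cB^{a,b}=\cB^a_p+\cB^b_q.
\]

\begin{Proposition}\label{PropEq}
The polynomial of the defect of $Q$ under $X_i$ is the $i$-th component of $\cB^{a,b}C=4p\,e_1+4q\,e_2+2z\,e_3$, where
\begin{equation}\label{System}
\begin{aligned}
e_1&=\big(K^A_\alpha-K^{1-\ell}_\gamma-w\,\partial_u\partial_\gamma\big)C,\\
e_2&=\big(K^B_\beta-K^{1-\ell}_\gamma-w\,\partial_v\partial_\gamma\big)C,\\
e_3&=(\cE_p+a)\partial_uC+(\cE_q+b)\partial_vC.
\end{aligned}
\end{equation}
Thus $Q$ is conformally equivariant if and only if $e_1=e_2=e_3=0$.
\end{Proposition}

\begin{proof}
For $f_1\in\cF^\lambda$, $f_2\in\cF^{1-\mu}$ and compactly supported $P$, integrate by parts to write $\int f_2\,Q(P)f_1=\int\langle P,T(f_1,f_2)\rangle$. Then $C=\langle P_z,T(e^{p\cdot x},e^{q\cdot x})(0)\rangle$. Since the integral of $1$-densities is invariant, the defects of $Q$ and $T$ are related in the same way. On $\cF^\lambda$ we have $L_{X_i}=X_i+2ax_i$, hence $L_{X_i}e^{p\cdot x}=(\cB^a_p)_i\,e^{p\cdot x}$. By Lemma~\ref{LemOrigin}(b) applied to $T$, the polynomial of the defect is therefore $\cB^{a,b}C$.

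On functions of $u,v,\alpha,\beta,\gamma$, the chain rule gives
\begin{gather*}
\nabla_p=z\,\partial_u+2p\,\partial_\alpha+2r\,\partial_\gamma,\qquad
\cE_p=u\partial_u+2\alpha\partial_\alpha+(\alpha-\beta+\gamma)\partial_\gamma,\\
\tfrac14\Delta_p=\big(\cE_p-\alpha\partial_\alpha+\tfrac n2\big)\partial_\alpha+\big(w\partial_u+\gamma\partial_\gamma+\tfrac n2\big)\partial_\gamma.
\end{gather*}
As $\cE_p(p)=\cE_p(r)=p$, we obtain
\[
\cB^a_p=2z(\cE_p+a)\partial_u+4p\Big(K^A_\alpha-\big(w\partial_u+\gamma\partial_\gamma+\tfrac n2-1\big)\partial_\gamma\Big)+4r(\cE_p+a)\partial_\gamma.
\]
Add the analogous formula for $\cB^b_q$. Since $\cE_p+\cE_q=k-2$ on $\partial_\gamma C$, and $\frac n2-1-(k-2+a+b)=1-\ell$, we get \eqref{System}. The last claim follows because $z$, $p$, $q$ are generically linearly independent.
\end{proof}

We call $C$ a \emph{solution} if $e_1=e_2=e_3=0$. The quantizations on $F$ are the normalized solutions.

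\subsection{Indicial equations and invariant operators on symbols}

The \emph{order} of a polynomial in $(z,p,r)$ is its order of vanishing at $r=0$. In this subsection we use the variables $u$, $\alpha$, $w$, $\omega=\beta-\alpha=\gamma-2p\cdot r$ and $\gamma$, with respective weights $0$, $0$, $1$, $1$, $2$. The order of $C$ is then the least weight of its monomials. We denote by $C_0$ the part of $C$ of least weight.

\begin{Lemma}\label{LemIndicial}
Let $C\neq0$ have order $j\geq1$, and suppose that $\cB^{a,b}C$ is zero or has order at least $j$. Then $\delta\in I_{k,s}$. If $\delta\in I^D$, then $C_0$ is a multiple of $u^{m-d}w^d\alpha^s$.
\end{Lemma}

\begin{proof}
The change of variables replaces $\partial_u$, $\partial_v$, $\partial_\alpha$, $\partial_\beta$ by $\partial_u+\partial_w$, $\partial_w$, $\partial_\alpha-\partial_\omega$, $\partial_\omega$. In particular $e_3=(d-m)\partial_wC+(\cE_p+a)\partial_uC$, since $k-1+a+b=d-m$. The operators giving $e_3$ and $e_2-e_1$ lower the weight by at most one, see \eqref{EqDiff}, and the one giving $e_2$ lowers it by at most two. By hypothesis, the terms of degree $j-1$ in $r$ vanish in $\cB^{a,b}C=2z\,e_3+4r\,e_2-4p\,(e_2-e_1)$. Their components along $z$, $r$ and $p$ give
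\begin{align}
(u\partial_u+d-m)\,\partial_wC_0&=(2\alpha\partial_\omega+\omega\partial_\gamma)\,\partial_uC_0,\label{G1}\\
(\gamma\partial_\gamma+w\partial_w+1-\ell)\,\partial_\gamma C_0&=\alpha\,\partial_\omega^2C_0,\label{G2}\\
(\omega\partial_\omega+2\alpha\partial_\alpha+2-n\delta)\,\partial_\omega C_0&=-w\,\partial_u\partial_\gamma C_0.\label{G3}
\end{align}
Among the monomials $u^{m-d'}w^{d'}\gamma^{\ell'}\omega^{g'}\alpha^{s-\ell'-g'}$ of $C_0$, take the one with least $d'$, and then with least $\ell'$. Look at the coefficient of $w^{d'-1}\gamma^{\ell'}$ in \eqref{G1}, of $w^{d'}\gamma^{\ell'-1}$ in \eqref{G2}, and of $w^{d'}\gamma^{\ell'}$ in \eqref{G3}. By minimality the right-hand sides do not contribute, so
\[
d'(d-d')=0,\qquad\ell'(\ell-\ell'-d')=0,\qquad g'(g-g'-2\ell')=0.
\]
The three exponents are not all zero, as $d'+2\ell'+g'=j$. According as the first nonzero one is $d'$, $\ell'$ or $g'$, we get $\delta\in I^D$, $I^L$ or $I^G$.

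If $\delta\in I^D$, then $g<\ell<0$ forces $\ell'=g'=0$ and $j=d'=d$. Any other monomial of weight $d$ has a smaller exponent of $w$, so it does not occur in $C_0$.
\end{proof}

\begin{Proposition}\label{PropRegular}
If $\delta\notin I_{k,s}$, there is no nonzero conformally invariant differential operator $F\to\cS^\delta_{k-j}$ with $j\geq1$. Consequently the quantization exists and is unique on $F$, for every $\lambda$.
\end{Proposition}

\begin{proof}
Compose such an operator with the normal ordering, which replaces $p_i$ by $\partial_i$ placed on the right and commutes with affine vector fields. We get a map $Q$ commuting with similarities, whose polynomial has order $j$. Its defect takes values in $\cD^{\lambda,\mu}_{k-j-1}$. As $\cB^{a,b}C$ is homogeneous of degree $k-1$ in $(p,r)$, it is zero or has order at least $j$. This contradicts Lemma~\ref{LemIndicial}. The second claim follows from Theorem~\ref{ThmIFFT}(b).
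\end{proof}

\subsection{Resonances}

\begin{proof}[Proof of Theorem~\textup{\ref{ThmMain}(2)}, cases \textup{(ii)} and \textup{(iii)}]
\emph{Necessity.} Let $C$ be a normalized solution, and write $C|_{w=0}=u^m\Phi(\alpha,\beta,\gamma)$. The equations $e_1=e_2=0$ restrict to
\begin{equation}\label{Transverse}
K^A_\alpha\Phi=K^B_\beta\Phi=K^{1-\ell}_\gamma\Phi.
\end{equation}
So $\phi=\Phi|_{\gamma=0}$ solves \eqref{EqLine}, with $N=s$ and $e=A+B+2s-1=g$. If $\delta\in I^G$, Lemma~\ref{LemLine}(a) gives $A=1-t$ with $s-g<t\leq s$. Since $A=1-t$ means $\lambda=\frac{n-2t}{2n}$, this is (ii).

Let now $\delta\in I^L$. The operators in \eqref{Transverse} commute, and $K^{1-\ell}_\gamma\gamma^\ell=0$. Therefore
\[
\big(K^A_\alpha\big)^\ell\phi=\big(K^{1-\ell}_\gamma\big)^\ell\Phi\big|_{\gamma=0}=0.
\]
The last nonzero term of the sequence $\phi,K^A_\alpha\phi,(K^A_\alpha)^2\phi,\dots$ thus has a degree $t$ with $0\leq s-\ell<t\leq s$. It is annihilated by $K^A_\alpha$, hence also by $K^B_\beta$. So its monomials $\alpha^i\beta^j$ satisfy $i\in\{0,1-A\}$ and $j\in\{0,1-B\}$, and $t$ equals $1-A$, $1-B$ or $2-A-B$. The last value is $n\delta=\frac n2+k-\ell>s$, which is excluded. Finally, $B=1-t$ means $\lambda=\frac{1-h}n$ with $h=k+1-\ell-t$, and $s-\ell<t\leq s$ is equivalent to $k-s-\ell<h\leq k-s$. This is (iii).

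\emph{Sufficiency.} Suppose $A=1-t$, with $t$ as in (ii) or (iii). Following \cite{Mic12,Sil14}, we factor through the $t$-th power of the Laplacian. Replacing $(k,s,a,b)$ by $(k-2t,s-t,a+2t,b)$ lowers $n\delta$ by $2t$ and leaves $m$, $d$, $g$, $\ell$ unchanged. The new shift is not critical. Indeed $d\notin\{1,\dots,m\}$ in both cases; in case (ii) we have $s-t<g<\ell$; and in case (iii) we have $s-t<\ell$ and $g\notin\{1,\dots,s\}$. So Proposition~\ref{PropRegular} provides a normalized solution $C'$ for the new data. The operator identities
\[
K^{1-t}_\alpha\circ\alpha^t=\alpha^t\circ K^{1+t}_\alpha,\qquad(\cE_p+a)\circ\alpha^t=\alpha^t\circ(\cE_p+a+2t)
\]
show that $\alpha^tC'$ is a normalized solution for the original data. If $B=1-t$, we raise $b$ instead of $a$ and take $\beta^tC'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThmMain}(2)}, case \textup{(i)}]
Let $\delta\in I^D$, and let $\Box=(\nabla_p-\nabla_q)\cdot(\nabla_p-\nabla_q)$ be the Laplacian in $p$ at fixed $r$. The squared distance $\varrho=(x-y)\cdot(x-y)$ obeys the classical identity $X_i(\varrho)=2(x_i+y_i)\varrho$, where $X_i$ acts on both points. Applying $X_i+2ax_i+2by_i$ to $\varrho\,e^{p\cdot x+q\cdot y}=\Box\,e^{p\cdot x+q\cdot y}$, we deduce
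\[
\Box\circ\cB^{a,b}=\cB^{a+1,b+1}\circ\Box.
\]
Let $C$ be a solution. For degree reasons $\Box^sC$ is a polynomial in $u$, $v$ alone, and it is annihilated by $\cB^{a+s,b+s}$. By the formula for $e_3$, this reads $(K^{a+s}_u+K^{b+s}_v)\Box^sC=0$. In the variables $(u,-v)$, this is the differential equation in \eqref{EqLine}, with parameters $(a+s,b+s)$, degree $N=m$, and $e=a+b+2s+2m-1=d$.

The operator $\Box$ preserves the degree in $r$. As $u^{m-j}$ is harmonic in $p$,
\[
\Box^s\big(u^{m-j}w^j\alpha^s\big)=b_j\,u^{m-j}w^j,\qquad b_j=\prod_{i=1}^s2i\,\big(2i+2(m-j)+n-2\big)>0.
\]
This has two consequences. First, if $C$ is normalized, then $b_0^{-1}\Box^sC$ satisfies the normalization in \eqref{EqLine}; this holds for any shift. Second, for our $\delta$, the map $\Box^s$ is injective on solutions. Indeed, by Lemma~\ref{LemIndicial}, the part of least degree in $r$ of a nonzero solution is a multiple of $u^m\alpha^s$ or of $u^{m-d}w^d\alpha^s$.

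\emph{Necessity.} If a normalized solution exists, Lemma~\ref{LemLine}(a) gives $a+s=1-t$ with $m-d<t\leq m$. This is (i), with $h=s+t$.

\emph{Sufficiency.} Fix such a $\lambda$, and let $\delta_i\to\delta$ through noncritical shifts. Let $C_i$ be the normalized solutions given by Proposition~\ref{PropRegular}. They lie in a fixed finite-dimensional space, and $\Box^sC_i$ is bounded by Lemma~\ref{LemLine}(b). If $(C_i)$ were unbounded, a subsequence of $C_i/\|C_i\|$ would tend to a nonzero solution for $\delta$ annihilated by $\Box^s$, which is impossible. So $(C_i)$ has a limit point, and this is a normalized solution for $\delta$.
\end{proof}

\begin{Remark}
The correspondence found in \cite{Mic12} between resonances and invariant operators on densities can be read from the same operator $\cB^a_p$. We have
\[
\cB^a_p\,\alpha^t=4t\big(a+t-\tfrac n2\big)\,p\,\alpha^{t-1},\qquad\cB^a_p\,u^h=2h(a+h-1)\,z\,u^{h-1}.
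\]
By the argument of Lemma~\ref{LemOrigin}(b), for $t,h\geq1$, the operator $\Delta^t$ is conformally invariant on $\cF^\lambda$ exactly when $\lambda=\frac{n-2t}{2n}$, and the trace-free part of the $h$-th derivative exactly when $\lambda=\frac{1-h}n$.
\end{Remark}

\subsection{Critical values}\label{SecCrit}

\begin{proof}[Proof of Theorem~\textup{\ref{ThmMain}(1)}]
The third assertion implies the second by Proposition~\ref{PropRegular}, and the second implies the first by Theorem~\ref{ThmIFFT}(b). Suppose that $\delta\in I_{k,s}$. By part (2), there is no quantization for all but finitely many $\lambda$. For those $\lambda$, Theorem~\ref{ThmIFFT}(a) gives $\Hom_\fg(F,\cD^{\lambda,\lambda+\delta}_{k-1})\neq0$. By Remark~\ref{RemMinors} this holds for every $\lambda$, so the first assertion fails for every $\lambda$.
\end{proof}

In particular, the invariant operators on symbols at critical shifts, including the generalized powers of the Laplacian, are obtained without being computed.

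\subsection{Example: pure trace symbols of degree 2}

For $k=2$ and $s=1$, the polynomial $C$ is linear in $\alpha$, $\beta$, $\gamma$, and \eqref{System} reduces to \eqref{Transverse}. The quantization of the symbol $\varphi(x)\,p\cdot p$ is
\[
f\mapsto\frac1{A+B}\Big(B\,\varphi\,\Delta f+A\,\Delta(\varphi f)+\frac{AB}{1-\ell}\,(\Delta\varphi)f\Big).
\]
The denominators vanish at the critical values $\delta=\frac2n$ and $\delta=\frac{n+2}{2n}$. At the first, the only resonance is $A=0$, that is $\lambda=\frac{n-2}{2n}$. At the second, the resonances are $A=0$ and $B=0$, that is $\lambda=\frac{n-2}{2n}$ and $\lambda=0$.

\section{Prospects}\label{Sec5}

The argument of Section~\ref{SecCrit} applies to any IFFT-algebra, provided one knows that an invariant operator lowering the degree on $F$ prevents quantization on $F$ for infinitely many $\lambda$. A proof of this fact would remove the assumption in Theorem~\ref{ThmIFFT}(c). It would also be a first step towards the general description of resonances conjectured in \cite[Section~5]{Mic12}.

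\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BMa06}
Boniver F., Mathonet P., IFFT-equivariant quantizations, \textit{J.~Geom. Phys.} \textbf{56} (2006), 712--730, arXiv:math/0109032.

\bibitem{BMS14}
Bzowski A., McFadden P., Skenderis K., Implications of conformal invariance in momentum space, \textit{J.~High Energy Phys.} \textbf{2014} (2014), no.~3, 111, arXiv:1304.7760.

\bibitem{CSi10}
\v{C}ap A., \v{S}ilhan J., Equivariant quantizations for AHS-structures, \textit{Adv. Math.} \textbf{224} (2010), 1717--1734, arXiv:0904.3278.

\bibitem{CLY22}
Case J.S., Lin Y.-J., Yuan W., Curved versions of the Ovsienko--Redou operators, arXiv:2206.02476.

\bibitem{Cle17}
Clerc J.-L., Singular conformally invariant trilinear forms, I and II, \textit{Transform. Groups} \textbf{21} (2016) and \textbf{22} (2017).

\bibitem{CMZ97}
Cohen P., Manin Yu., Zagier D., Automorphic pseudodifferential operators, in Algebraic Aspects of Integrable Systems, \textit{Progr. Nonlinear Differential Equations Appl.}, Vol.~26, Birkh\"auser, Boston, 1997, 17--47.

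\bibitem{DLO99}
Duval C., Lecomte P., Ovsienko V., Conformally equivariant quantization: existence and uniqueness, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{49} (1999), 1999--2029, arXiv:math/9902032.

\bibitem{KPe16}
Kobayashi T., Pevzner M., Differential symmetry breaking operators: I.~General theory and F-method, \textit{Selecta Math. (N.S.)} \textbf{22} (2016), 801--845.

\bibitem{LOv99}
Lecomte P.B.A., Ovsienko V.Yu., Projectively equivariant symbol calculus, \textit{Lett. Math. Phys.} \textbf{49} (1999), 173--196.

\bibitem{Mic12}
Michel J.-P., Conformally equivariant quantization -- a complete classification, \textit{SIGMA} \textbf{8} (2012), 022, arXiv:1102.4065.

\bibitem{ORe03}
Ovsienko V., Redou P., Generalized transvectants--Rankin--Cohen brackets, \textit{Lett. Math. Phys.} \textbf{63} (2003), 19--28, arXiv:math/0104232.

\bibitem{Pen11}
Penedones J., Writing CFT correlation functions as AdS scattering amplitudes, \textit{J.~High Energy Phys.} \textbf{2011} (2011), no.~3, 025, arXiv:1011.1485.

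\bibitem{Sil14}
\v{S}ilhan J., Conformally invariant quantization -- towards complete classification, \textit{Differential Geom. Appl.} \textbf{33} (2014), suppl., 162--176, arXiv:0903.4798.

\bibitem{Wey97}
Weyl H., The classical groups. Their invariants and representations, Princeton University Press, Princeton, NJ, 1997.

\end{thebibliography}

\end{document}
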